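\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Def}{Definition}
\def\R{\mathbb R}
\def\Sp{\mathbb S^2}
\def\X{\mathcal X}
\def\A{\mathcal A}
\def\eps{\epsilon}
\def\lb{\lambda}
\def\gm{\gamma}
\def\dt{\delta}
\def\om{\omega}

\begin{document}
\title[Cyclicity of an elementary polycycle]{The Hilbert--Arnold problem and a short proof of Kaloshin's estimate for cyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The second part of Hilbert's 16-th problem asks how many limit cycles a planar polynomial vector field of given degree can have. Arnold suggested a smooth counterpart of this question.

\smallskip
{\bf Hilbert--Arnold Problem.} {\it Show that a generic family of smooth vector fields on $\Sp$, parametrized by a compact manifold, admits one bound for the number of limit cycles of all its fields.}
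\smallskip

The local form of the problem concerns the cycles born from a single polygon of orbits. It asks for a bound that depends only on the number of parameters.

Let $B$ be a manifold of dimension $k\ge1$. Let $\X$ be the separable Fr\'echet space of $C^\infty$ families $v=\{v_\eps\}_{\eps\in B}$ of vector fields on $\Sp$. A property is {\it generic} if it holds on a residual subset of $\X$.\footnote{We assume that $B$ has no boundary. A base with boundary can be enlarged: restriction of families is a continuous open surjection, so it takes residual sets to residual sets.}

\begin{Def}
A polycycle is a cyclic sequence of singular points (vertices, not necessarily distinct) together with distinct nonconstant orbits (arcs) leading from each vertex to the next. It is elementary if every vertex has a nonzero eigenvalue.
\end{Def}

\begin{Def}
The cyclicity of a polycycle $\gm$ of $v_{\eps_0}$ is the least $N$ such that some neighborhood of $\gm$ contains at most $N$ limit cycles of $v_\eps$ for every $\eps$ near $\eps_0$. Let $E(k)$ be the least number that bounds the cyclicity of all elementary polycycles of a generic $k$-parameter family.
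\end{Def}

It is known that $E(k)=k$ for $k\le3$; see \cite{Tr}. A lone elementary point, without arcs, generates cycles only if it is a weak focus. That case was settled by Takens \cite{Ta}, and we leave it aside. The first result for all $k$ was the following.

\smallskip
{\bf Finiteness Theorem} (Ilyashenko and Yakovenko \cite{IY2}). {\it $E(k)<\infty$.}
\smallskip

Kaloshin \cite{Ka1} (see also the lectures \cite{Ka2}) proved that $E(k)\le 2^{25k^2}$. We give a short proof of his estimate, which also improves the constant a little.

\smallskip
{\bf Main Theorem.} {\it For every $k\ge1$,}
$$E(k)\le 2^{17k^2+9k-1}\le 2^{25k^2}.$$

For polycycles with a fixed number of vertices, Kaleda and Shchurov \cite{KS} found a bound polynomial in $k$. A recent preprint of Gulkanov \cite{Gu} derives a solution of the Hilbert--Arnold Problem from the manuscript \cite{O}, but gives no bound in terms of $k$. These results are not used here.

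\subsection{The three steps of the proof}\

{\it Step 1. The basic system} (section \ref{nform}). Normal forms at the vertices turn limit cycles into solutions of a system of equations. Some of the equations are Pfaffian. The others contain the smooth maps $f=(f_1,\dots,f_n)$ along the arcs.

{\it Step 2. Khovanskii's reduction} (section \ref{rolle}). Rolle's theorem replaces this system by a single system that is polynomial in the variables and in the derivatives of $f$.

{\it Step 3. Bezout's theorem outside a set of small measure} (sections \ref{bezout} and \ref{final}). If $f$ is a polynomial $p$, Bezout's theorem applies. We show that its bound survives all perturbations of $p$ of size $\theta$, unless $p$ lies in a set of measure $O(\theta)$. Now cover the $m$-dimensional domain by $O(\eta^{-m})$ balls of radius $\eta$. On each ball $f$ is within $O(\eta^{m+1})$ of a Taylor polynomial of degree less than $9k$. So the exceptional sets have total measure $O(\eta)$, which tends to zero.

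\smallskip
Let us compare this with the earlier proofs. Step 1 is due to Ilyashenko and Yakovenko \cite{IY2}; Pfaffian equations for correspondence maps appear already in \cite{MR}. Step 2 is a form of Khovanskii's method \cite{Kh}. From \cite{Ka1} we take the idea of eliminating the equations that fix the parameters as well, and of finishing with a homotopy and Bezout's theorem.

The difference lies in Step 3. In \cite{Ka1} the homotopy is justified by a Thom $a_P$-stratification over a thin cone of values. Its construction uses Hironaka's theorem and elimination theory, and it is the main difficulty of that paper. We replace it by Lemma \ref{stable}, an elementary estimate that is uniform in the coefficients of the equations. Limits of level sets then never have to be studied. That lemma is a variant of Yomdin's quantitative Sard theorem, and the idea of combining such estimates with Taylor approximation on small balls is also his \cite{Y1,Y2}.

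The only result of bifurcation theory that we quote is the normal form theorem of \cite{IY1}, on which \cite{IY2} and \cite{Ka1} also rest. The other tools are in textbooks: multijet transversality \cite{GG}, the theorems of Sard, Bezout and Tarski--Seidenberg (for the last two see \cite{BCR}), and the Baire property of Suslin sets \cite{Ke}.

A solution of $m$ equations in $m$ unknowns is called {\it regular} if the Jacobian does not vanish at it. The Lebesgue measure of a set $E$ is written $|E|$.

\section{Normal forms and the basic system}\label{nform}

\subsection{Polynomial normal forms}

A vertex of an elementary polycycle has both an incoming and an outgoing orbit. Hence it has one of the following types, where $\mu$ is called its {\it order}:

$S_0$: a saddle with irrational ratio of eigenvalues ($\mu=0$);

$S_\mu$: a saddle with rational ratio, whose formal orbital normal form has its first nonlinear term at the $\mu$-th power of the resonant monomial;

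$D_\mu$: a point of multiplicity $\mu+1$ with exactly one zero eigenvalue.

Among the jets of singular points, those of type $D_\mu$, or of type $S_\mu$ with a given ratio, form a submanifold of codimension $\mu$. Points of infinite order have infinite codimension and do not occur in generic families.

\begin{Thm}[\cite{IY1}; see also \cite{IY2}]\label{nf}
Let $v_0$ have a singular point of one of these types with $\mu<\infty$, and let $q<\infty$. Near this point and for $\eps$ near $0$ there are phase coordinates $(X,Y)$, jointly $C^q$ in the point and in $\eps$, in which $v_\eps$ is a nonvanishing multiple of the field
$$
\dot Y=-Y,\qquad
\dot X=\begin{cases}
\lb_0X& (S_0),\\
X\big(b/a+P(X^aY^b)\big)& (S_\mu),\\
Q(X)& (D_\mu).
\end{cases}
$$
Here $a,b$ are coprime positive integers,
\begin{align*}
P(u)&=\lb_0+\dots+\lb_{\mu-1}u^{\mu-1}\pm u^{\mu}(1+\lb_\mu u^\mu),\\
Q(X)&=\lb_0+\dots+\lb_{\mu-1}X^{\mu-1}\pm X^{\mu+1}(1+\lb_\mu X^\mu),
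\end{align*}
and the $\lb_i$ are $C^q$ functions of $\eps$ with $\lb_i(0)=0$ for $i<\mu$.
\end{Thm}

From now on $q=9k$ and $d=9k-1$.

\subsection{The basic system}\label{bs}

Let $\gm$ be an elementary polycycle of a generic family, at a parameter value that we call $\eps=0$. Surround each vertex by a square $|X|,|Y|\le\kappa$. For small $\kappa$ the squares are disjoint, and $\gm$ meets them only in the end pieces of its arcs, each of which crosses a side transversally.

An end of an arc is either a separatrix, lying on a coordinate axis, or lies inside the parabolic sector of a saddle-node. In the second case we call the vertex {\it central}. Let $n_o$ be the number of times $\gm$ visits the vertex $o$. Then $n_o\le2$, and $n_o=1$ for a saddle-node.

No square contains a closed orbit, and a closed orbit on the sphere meets a transversal at most once. So, for small $\eps$, a closed orbit near $\gm$ alternately crosses squares and follows arcs, using each arc at most once. The cyclic sequence of these arcs is its {\it itinerary}.

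Fix an itinerary with $n$ arcs. At the $j$-th passage through a square let $x_j$ and $y_j$ be the coordinates along the sides of entrance and exit. The flow along the $j$-th arc gives $C^q$ equations
$$g_j:=x_{j+1}-f_j(y_j,\eps)=0,\qquad j\in\mathbb Z/n .$$

Now consider one passage, dropping the index $j$. We assume that the factor in Theorem \ref{nf} is positive; otherwise interchange $x$ and $y$. At a central vertex the orbit goes from $(\mp\kappa,x)$ to $(\pm\kappa,y)$ in a time that depends only on $\eps$. At any other vertex it goes from $(x,\pm\kappa)$ to $(\pm\kappa,y)$ in time $\log(\kappa/|y|)$. For the types $S_0$ and $D_\mu$ this time equals $\int_x^{\pm\kappa}dX/\dot X$. For the type $S_\mu$ introduce two more variables $\xi,\zeta$, the values of $u=X^aY^b$ at entrance and exit. Since $\dot u=auP(u)$, the time equals $\int_\xi^\zeta du/(auP(u))$ when $P(\xi)\ne0$.

Thus, for fixed $\eps$, each passage gives one or three equations $H=0$. Here $H$ is a primitive of a closed form from Table 1, defined where the denominator $A$ is nonzero. The degrees are taken in all the variables, including $\lb$.

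\begin{center}
\medskip
Table 1. Equations of a passage.
\smallskip

{\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
Type & $dH$ & $A$ & $\deg A$\\ \hline
$S_0$ & $dx/x-\lb_0\,dy/y$ & $xy$ & $2$\\ \hline
 & $d\xi/\xi-a\,dx/x$ & $x\xi$ & $2$\\
$S_\mu$ & $d\zeta/\zeta-b\,dy/y$ & $y\zeta$ & $2$\\
 & $\frac{d\zeta}{\zeta P(\zeta)}-\frac{d\xi}{\xi P(\xi)}+a\frac{dy}{y}$ & $y\xi\zeta P(\xi)P(\zeta)$ & $4\mu+5$\\ \hline
$D_\mu$, not central & $dx/Q(x)-dy/y$ & $yQ(x)$ & $2\mu+3$\\ \hline
$D_\mu$, central & $dx/x-dy/y$ & $xy$ & $2$\\ \hline
\end{tabular}}
\medskip
\end{center}

Let $H_1,\dots,H_s$ and $A_1,\dots,A_s$ be these functions for all the passages, and put $\alpha=\sum\deg A_i$. The form $\om_i=A_i\,dH_i$ has polynomial coefficients of degree at most $\deg A_i$.

Let $\tau=(\eps,\lb)$, where $\lb$ lists the coefficients of the normal forms at all noncentral vertices. We treat $\eps$ and $\lb$ as independent unknowns. To fix their value $\tau^*$ we add the functions $H_{s+i}=\tau_i-\tau_i^*$, and we put $\om_{s+i}=d\tau_i$. The functions $H_1,\dots,H_s$ are those for the value $\tau^*$, regarded as independent of $\tau$. With $r=s+\dim\tau$ we obtain the {\it basic system}
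\begin{equation}\label{basic}
g_1=\dots=g_n=0,\qquad H_1=\dots=H_r=0,\qquad A_1\cdots A_s\ne0
\end{equation}
in the $m=n+r$ unknowns $z=(x,y,\xi,\zeta,\tau)$. Let $z^0\in\R^m$ be the point given by $\gm$ itself, with $\tau=(0,\lb(0))$.

\begin{Lm}\label{reg}
Among the points $z$ of any $N$ closed orbits of $v_\eps$ with the given itinerary, at least $N-\alpha$ solve \eqref{basic} with $\tau^*=(\eps,\lb(\eps))$. After adding an arbitrarily small polynomial in $y_1$ to $f_1$, they become regular solutions.
\end{Lm}

\begin{proof}
A denominator vanishes only if $x=0$ at a central vertex or $P(\xi)=0$ at a resonant saddle. This excludes at most one, respectively $2\mu$, orbits per passage, and so at most $\alpha$ in all.

At a solution the linearized system gives $d\tau=0$, determines $d\xi_j$ and $d\zeta_j$, and reduces to $dy_j=\Delta_j\,dx_j$ and $dx_{j+1}=f_j'\,dy_j$, where $\Delta_j,f_j'\neq0$. So the solution is regular unless $\prod\Delta_jf_j'=1$. The orbits have distinct values $y_1^{(i)}$ of $y_1$. Adding $t\prod_i(y_1-y_1^{(i)})$ to $f_1$ preserves all the solutions, and changes $f_1'$ at each of them by a nonzero multiple of $t$. Take $t\ne0$ small.
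\end{proof}

\subsection{Generic families}

The three lemmas of this subsection are of a standard kind. They relate the genericity of $v$ to the basic system.

Fix a countable $\mathbb Q$-linear subspace $D\subset\X$ such that every family compactly supported in an open subset of $\Sp\times B$ is a limit of elements of $D$ supported in that subset. It exists by separability.

Recall that Suslin sets are projections of Borel sets in Polish spaces. They are stable under projections and countable intersections, and each of them differs from an open set by a meager one \cite[\S14 and Theorem 21.6]{Ke}. The first lemma, in the spirit of Fort's theorem \cite{F}, says that whatever occurs in a generic family persists under small perturbations from $D$.

\begin{Lm}\label{persist}
Let $\mathcal Y$ be a Polish space and $\mathcal S\subset\X\times\mathcal Y$ a Suslin set. A generic $v$ has the following property. If $(v,y)\in\mathcal S$ and $O$ is a neighborhood of $y$, then for every $w\in D$ close enough to $0$ there is $y'\in O$ with $(v+w,y')\in\mathcal S$.
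\end{Lm}

\begin{proof}
It suffices to take $O$ from a countable base. The projection of $\mathcal S\cap(\X\times O)$ to $\X$ differs from an open set $\mathcal O$ by a meager set $\mathcal M$. Discard the meager set $\mathcal M+D$. A remaining point $v$ of the projection lies in $\mathcal O$, and then $v+w\in\mathcal O\setminus\mathcal M$ for all small $w\in D$.
\end{proof}

A perturbation $w$ that vanishes on the squares leaves the normal forms intact. It only replaces the maps along the arcs by maps $f_j(y_j,\eps;w)$.

\begin{Lm}\label{jets}
For any set of arcs of $\gm$ there is a finite-dimensional space $V\subset\X$ of such perturbations, with a basis in $D$, for which the map
$$w\mapsto\big(\text{the $d$-jet of $f_j(\cdot\,;w)$ at }(y_j^0,0)\big)_j$$
is a local diffeomorphism at $0\in V$.
\end{Lm}

\begin{proof}
On the $j$-th arc take a small flow box, away from the squares and the other arcs, with smooth coordinates $(t,h)$ in which $v_\eps=\partial_t$. Let $\chi$ be a bump function with integral $1$. To first order, the perturbation $\chi(t)\varphi(h,\eps)\partial_h$ adds $\varphi$ to the map across the box. The map $f_j$ is obtained from that map by composing on both sides with fixed $\eps$-dependent $C^q$ diffeomorphisms. Hence the first variation of the $d$-jet of $f_j$ can be prescribed at will, while the other maps do not change. Choose perturbations whose first variations form a basis, and approximate them by elements of $D$ supported in the boxes.
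\end{proof}

For a vertex $o$ of order $\mu_o$ put $k_o=\mu_o$ if $o$ is central, and $k_o=\mu_o+n_o$ otherwise.

\begin{Lm}\label{codim}
In a generic family every elementary polycycle satisfies $\sum_o k_o\le k$, the sum being over the distinct vertices.
\end{Lm}

\begin{proof}
Let $\gm$ have $l$ distinct vertices and $c$ {\it connections}, that is, arcs that are separatrices at both ends. Each central vertex accounts for just one end that is not a separatrix. So $\sum k_o\le c+\sum\mu_o$.

Let $S$ be the set of tuples $(\eps,o_1,\dots,o_l)$ in which the $o_i$ are distinct singular points of $v_\eps$ of the same types as the vertices. For $S_\mu$ we keep the ratio, and in place of $S_0$ we allow any hyperbolic saddle. By multijet transversality, $S$ is a manifold of dimension $k-\sum\mu_o$.

Adjoin to such a tuple $c$ connections between prescribed pairs of its points, viewed as elements of $C([-\infty,\infty],\Sp)$. These data are subject to a Borel condition, jointly with $v$. Indeed, an orbit tending to $o$ as $t\to\pm\infty$ is a separatrix exactly when it converges exponentially or $\pm\operatorname{div}v_\eps(o)>0$. There are countably many such conditions, so we may assume that $v$ satisfies Lemma \ref{persist} for all of them.

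Take $V$ from Lemma \ref{jets} for the $c$ connections. For all small $w\in D\cap V$, the family $v+w$ has data in any prescribed neighborhood of those of $\gm$. Its singular points lie at the origins of the charts. For $D_\mu$ this is because $X=0$ is the only small root of $Q^{(\mu)}$. Its separatrices therefore lie on the axes, and
$$f_j(0,\eps;w)=0\quad\text{for each of the $c$ connections.}$$
Near the initial point these equations define a submanifold of codimension $c$ in $S\times V$. We have shown that a compact piece of it projects onto a set that is dense near $0\in V$, and hence onto a neighborhood of $0$. So its dimension is at least $\dim V$, which means that $k-\sum\mu_o-c\ge0$.
\end{proof}

Since $n_o\le k_o$, the polycycle has at most $k$ arcs. An itinerary is determined by saying, for each arc, either that it is omitted or which of at most two arcs comes next. So there are at most $3^k$ itineraries.

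In the four cases of Table 1, the equations $H$ and coefficients $\lb$ of a vertex contribute to $r$ at most
$$n_o+1,\qquad 3n_o+\mu_o+1,\qquad n_o+\mu_o+1,\qquad 1$$
respectively. Each of these numbers is at most $3k_o-1$. The parameters $\eps$ contribute $k$ more. Since $n_o\le 2$, a vertex contributes at most $9k_o$ to $\alpha$. Thus for every itinerary
\begin{equation}\label{size}
n\le k,\qquad r\le 4k-1,\qquad \alpha\le 9k,\qquad m+r+1\le d .
\end{equation}

\subsection{The number of solutions: statement of the result}

We now let $f=(f_j(y_j,\eps))_j$ in \eqref{basic} be any tuple of $C^{r+1}$ functions. Identify with $\R^M$ the space of tuples $p=(p_j(y_j,\eps))_j$ of polynomials of degree at most $d$. Put
$$e=2+2\alpha+n(d-1),\qquad K=d^{\,n}e^r\,2^{r(r-1)/2}.$$

\begin{Thm}\label{count}
Fix a bounded open cube $\Pi\subset\R^M$. Let $\Omega$ be an open ball inside the unit ball about $z^0$, and let $\theta>0$. Let $\A(\Omega,\theta)$ be the set of $p\in\Pi$ with the following property: for some $f$ with $\|f-p\|_{C^{r+1}(\overline\Omega)}<\theta$, some $\tau^*$ and some choice of the primitives, the system \eqref{basic} has more than $K$ regular solutions in $\Omega$. Then
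$$|\A(\Omega,\theta)|\le C\theta,$$
where $C$ depends neither on $\Omega$ nor on $\theta$.
\end{Thm}

This theorem is proved in the next two sections.

\section{Khovanskii's reduction}\label{rolle}

Let $\Omega=\{|z-c|<\eta\}$, and put $\rho=(\eta^2-|z-c|^2)A_1\cdots A_s$. Define functions $G_1,\dots,G_r$ on $\overline\Omega$, one after another, by
\begin{multline*}
G_i\,dz_1\wedge\dots\wedge dz_m=\\
\rho\; dg_1\wedge\dots\wedge dg_n\wedge dG_1\wedge\dots\wedge dG_{i-1}\wedge\om_i\wedge\dots\wedge\om_r .
\end{multline*}
Then $G_i$ is a polynomial in $z$ and in the derivatives of $f$ of order at most $i$. In particular it is of class $C^1$. It does not depend on $\tau^*$ or on the primitives. If $f\in\R^M$, the degrees in $z$ satisfy $\deg G_i\le e+\sum_{l<i}\deg G_l$, whence
\begin{equation}\label{deg}
\deg G_i\le 2^{i-1}e .
\end{equation}

For $0\le i\le r$ consider, in $\Omega\cap\{\rho\ne0\}$, the system
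$$\Sigma_i:\qquad g=0,\qquad G_1=\dt_1,\ \dots,\ G_i=\dt_i,\qquad H_{i+1}=\dots=H_r=0 .$$
Thus $\Sigma_0$ is the basic system, and $\Sigma_r$ contains none of the functions $H$.

\begin{Lm}\label{step}
If $\Sigma_{i-1}$ has at least $N$ regular solutions, then so does $\Sigma_i$ for almost every sufficiently small $\dt_i$ of a suitable sign.
\end{Lm}

\begin{proof}
Let $\Gamma$ be the set of $z\in\Omega$ at which $G_i\ne0$ and all equations of $\Sigma_{i-1}$ hold, except possibly $H_i=0$. If $i\le s$, then $\tau=\tau^*$ on $\Gamma$. So, for every $l\ge i$, the differential $dH_l$ is a nonzero multiple of $\om_l$ at the points of $\Gamma$. The condition $G_i\ne0$ therefore says that $\rho\ne0$ and that the Jacobian of $\Sigma_{i-1}$ is nonzero. Hence $\Gamma$ is a $C^1$ curve, it contains the $N$ solutions, and $H_i$ is strictly monotone on each of its components. It follows that the components are open arcs and that the solutions lie on $N$ different arcs.

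The function $G_i$ is continuous on $\overline\Omega$ and vanishes wherever $\rho$ does. So the sets $\Gamma\cap\{|G_i|\ge t\}$ with $t>0$ are compact, and $G_i\to0$ at both ends of each arc. On at least $N/2$ of our arcs $G_i$ has the same sign. On each of these it takes every small value of that sign at least twice. By Sard's theorem almost every value of $G_i|_\Gamma$ is regular, and such a value gives regular solutions of $\Sigma_i$.
\end{proof}

\section{Bezout's theorem for almost polynomial maps}\label{bezout}

\subsection{Stability outside a set of small measure}

\begin{Lm}\label{stable}
Let $F:\R^m\times\R^M\to\R^m$ be a polynomial map, $\Omega\subset\R^m$ an open ball of radius at most $1$, and $\Pi\subset\R^M$ a bounded cube. Suppose that $F(\cdot,p)$ has no zeros on $\partial\Omega$ for any $p$, and has only regular zeros in $\Omega$ for almost every $p$. Then for each $\theta>0$ the following holds for all $p\in\Pi$ outside a set of measure at most $C\theta$.

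For every $C^1$ map $T:\overline\Omega\to\R^M$ whose components and their first derivatives are bounded by $\theta$, the maps $F(z,p+T(z))$ and $F(z,p)$ have the same number of zeros in $\Omega$, and all these zeros are regular.

The constant $C$ depends only on $m$, $M$, $\Pi$ and a bound for $\deg F$.
\end{Lm}

\begin{proof}
We may assume that $\theta\le1$. All implied constants below depend only on the data just listed. A regular zero $z$ of $F(\cdot,p)$ is locally a function of $p$, with derivative $\partial z/\partial p=-F_z^{-1}F_p$. Put $L=1/(2mM\theta)$. Let $E$ be the set of $p\in\Pi+[-1,1]^M$ for which some zero in $\Omega$ either is not regular or has $|\partial z_i/\partial p_j|>L$ for some $i,j$.

{\it The set $E$ has measure $O(\theta)$.} Fix $i$, $j$ and all coordinates of $p$ except $p_j$. The pairs $(z,p_j)$ such that $z\in\Omega$ is a regular zero with $|\partial z_i/\partial p_j|>L$ form a curve, on which $z_i$ is a local coordinate. The points of this curve with $z_i=t$ are regular solutions of the polynomial system $F=0$, $z_i=t$. By Bezout's theorem there are $O(1)$ of them. As $t$ ranges over an interval of length at most $2$, integration along the curve gives
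$$\int|dp_j|\le L^{-1}\int|dz_i|=O(\theta).$$
So the projection of the curve to the $p_j$-axis has length $O(\theta)$. Now apply Fubini's theorem and sum over $i,j$.

{\it The set $E'=E+[-\theta,\theta]^M$ also has measure $O(\theta)$.} Thicken $E$ in one coordinate direction at a time. Each set obtained in this way is defined by a first-order formula of fixed shape, in which $\theta$, $\Omega$, $\Pi$ and the coefficients of $F$ are parameters. By the Tarski--Seidenberg theorem it meets every line in $O(1)$ intervals and points. Hence each thickening adds length $O(\theta)$ on every line of its direction, and so adds measure $O(\theta)$.

Finally, let $p\in\Pi\setminus E'$, and consider the maps $F(z,p+tT(z))$ for $0\le t\le1$. They have no zeros on $\partial\Omega$. At a zero in $\Omega$ we have $p+tT(z)\notin E$, and the derivative in $z$ equals
$$F_z\big(I+t\,F_z^{-1}F_p\,DT\big).$$
The entries of the $m\times m$ matrix $F_z^{-1}F_p\,DT$ are at most $ML\theta=1/(2m)$ in absolute value. So the derivative is invertible. By compactness and the implicit function theorem, the number of zeros does not depend on $t$.
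\end{proof}

\subsection{Proof of Theorem \ref{count}}

Define $\A_i(\dt_1,\dots,\dt_i)\subset\Pi$ in the same way as $\A(\Omega,\theta)$, with $\Sigma_i$ in place of the basic system. Regular solutions persist, so the condition $p\in\A_i(\dt_1,\dots,\dt_i)$ is open in $(p,\dt_1,\dots,\dt_i)$.

Write $\dt'=(\dt_1,\dots,\dt_{i-1})$, and let $p\in\A_{i-1}(\dt')$. By Lemma \ref{step}, for all small $t>0$ the set of $\dt_i\in(-t,t)$ with $p\in\A_i(\dt',\dt_i)$ has measure at least $t$. The theorems of Fatou and Fubini give
$$|\A_{i-1}(\dt')|\le\liminf_{t\to0}\frac1t\int_{-t}^t|\A_i(\dt',\dt_i)|\,d\dt_i\le 2\operatorname*{ess\,sup}_{\dt_i}|\A_i(\dt',\dt_i)| .$$
Therefore $|\A(\Omega,\theta)|\le2^r\operatorname{ess\,sup}_{\dt\in\R^r}|\A_r(\dt)|$. It remains to prove that $|\A_r(\dt)|=O(\theta)$ for almost every $\dt$, uniformly in $\dt$ and $\Omega$.

Let $F^\dt(z,p)$ be the map $(g,G_1-\dt_1,\dots,G_r-\dt_r)$ computed for $f=p$. It is a polynomial in $(z,p)$, of degree bounded independently of $\dt$ and $\Omega$. If $\dt_1\ne0$ it has no zeros with $z\in\partial\Omega$, because $G_1$ vanishes there. Adding a constant tuple $b\in\R^n$ to $p$ gives
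$$F^\dt(z,p+b)=F^0(z,p)-(b,\dt).$$
By the theorems of Sard and Fubini, $F^\dt(\cdot,p)$ therefore has only regular zeros for almost every $(p,\dt)$. Thus Lemma \ref{stable} applies to $F^\dt$ for almost every $\dt$.

Suppose that $\|f-p\|_{C^{r+1}(\overline\Omega)}<\theta$. Let $T(z)\in\R^M$ be the tuple of Taylor polynomials of order $r$ of $f-p$ at $z$. Then $\|T\|_{C^1}\le C_0\theta$, with $C_0$ independent of $\Omega$. The tuples $f$ and $p+T(z)$ have the same $r$-jet at $z$. Hence the system $\Sigma_r$ for $f$ reads
$$F^\dt(z,p+T(z))=0 .$$
Apply Lemma \ref{stable} with $C_0\theta$ in place of $\theta$. For $p$ outside a set of measure $O(\theta)$, the number of solutions equals the number of regular zeros of $F^\dt(\cdot,p)$ in $\Omega$. By Bezout's theorem and \eqref{deg}, this is at most $d^{\,n}\prod_{i=1}^r2^{i-1}e=K$. So such $p$ do not belong to $\A_r(\dt)$. \qed

\section{Proof of the Main Theorem}\label{final}

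By \eqref{size} we have $e\le27k^2\le2^{2k+3}$, and also $d\le2^{k+3}$. So for every itinerary
$$\log_2K\le k(k+3)+(4k-1)(2k+3)+(4k-1)(2k-1)=17k^2+7k-2 .$$
Put $N=2^{17k^2+7k-1}$, so that $N\ge K+\alpha$. We prove that $E(k)\le3^kN$. This suffices, because $3^k\le2^{2k}$ and
$$25k^2-(17k^2+9k-1)=(8k-1)(k-1)\ge0 .$$

{\it The genericity condition.} Fix countable bases of open sets in $\Sp$ and in $B$, closed under finite unions, and a countable dense collection of closed geodesic segments in $\Sp$. Choose basic sets $U\subset\Sp$ and $B_0\subset B$, finitely many of the segments, and a cyclic word in these segments. Let $\mathcal G\subset\X$ be the set of families with the following property.
\begin{quote}
For each $\eta>0$ there is $\eps\in B_0$ at which the field has $N+1$ closed orbits in $U$ that meet the chosen segments according to the word, and whose points on any one segment are within $\eta$ of each other.
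\end{quote}
For fixed $\eta$ this is the projection of a Borel condition on the family, on $\eps$, and on the initial points, periods and crossing times of the orbits. So $\mathcal G$ is a Suslin set. There are countably many such sets. Let $v$ be generic in the sense of section \ref{nform}, and let it satisfy Lemma \ref{persist} for each $\mathcal G$, with $\mathcal Y$ a point.

{\it The cycles persist.} Suppose that $v_0$ has an elementary polycycle $\gm$ of cyclicity greater than $3^kN$. Then some itinerary is shared by $N+1$ limit cycles of one field $v_\eps$, for arbitrarily small $\eps$ and in arbitrarily small neighborhoods of $\gm$. Fix this itinerary, and take $V$ from Lemma \ref{jets} for its arcs.

For $c\in\R^m$ near $z^0$ and small $w\in V$, let $\Theta_c(w)\in\R^M$ be the tuple of Taylor polynomials of order $d$ of $f(\cdot\,;w)$ at $c$. It is a $C^1$ function of $(c,w)$. By Lemma \ref{jets} and the inverse function theorem, there are small balls $Z$ about $z^0$ and $W$ about $0\in V$ with the following property. The maps $\Theta_c$, $c\in Z$, are injective on $W$, take values in one cube $\Pi$, and have Jacobians bounded away from zero uniformly.

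Choose one segment transversal to each arc of $\gm$, outside the squares, and take the word given by the itinerary. Make the segments, $U\supset\gm$, $B_0\ni0$ and $W$ small. Then, for $w\in W$ and $\eps\in B_0$, every closed orbit of $(v+w)_\eps$ in $U$ that follows the word has our itinerary, and its point $z$ lies in the ball $Z'$ concentric with $Z$ and of half the radius.

The $N+1$ limit cycles above cross each segment of the word arbitrarily close to $\gm$. So $v$ belongs to the corresponding set $\mathcal G$. By Lemma \ref{persist}, after shrinking $W$ we have $v+w'\in\mathcal G$ for all $w'$ in the dense subset $D\cap W$ of $W$.

{\it The measure estimate.} For small $\eta>0$ choose an $\eta/2$-net in $Z'$ with $O(\eta^{-m})$ points $c$. Let $\Omega_c\subset Z$ be the ball of radius $\eta$ about $c$.

Take any $w\in W$, and choose $w'\in D\cap W$ with $|w'-w|<\eta^{m+1}$. Since $v+w'\in\mathcal G$, some field of this family has $N+1$ closed orbits whose points $z\in Z'$ are within $\eta/2$ of each other. These points lie in one ball $\Omega_c$. By Lemma \ref{reg}, after an arbitrarily small change of $f(\cdot\,;w')$ the basic system has more than $K$ regular solutions in $\Omega_c$. On the other hand, Taylor's formula and \eqref{size} give
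$$\|f(\cdot\,;w')-\Theta_c(w)\|_{C^{r+1}(\overline\Omega_c)}=O\big(|w'-w|+\eta^{d-r}\big)<C_1\eta^{m+1},$$
with $C_1$ independent of $w$, $c$ and $\eta$. Hence $\Theta_c(w)\in\A(\Omega_c,C_1\eta^{m+1})$. We have shown that
$$W\subset\bigcup_c\Theta_c^{-1}\big(\A(\Omega_c,C_1\eta^{m+1})\big).$$
By Theorem \ref{count},
$$|W|=O(\eta^{-m})\cdot O(\eta^{m+1})=O(\eta).$$
Letting $\eta\to0$ gives $|W|=0$, which is absurd. The Main Theorem is proved. \qed

\end{document}
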